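# Plug-in and graphical M-estimators in growing dimension: a sharp threshold for equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogel and Tyler proved that, in fixed dimension, the plug-in and the graphical M-estimator of an elliptical graphical model are asymptotically equivalent. We determine how far this equivalence extends for the shape matrix when the dimension $p$ grows with the sample size $n$. It holds whenever $p=o(n)$, for all graphs and all shape matrices. For Tyler's estimator on graphs of moderate degree, with a well-conditioned shape matrix, it holds if and only if $n-p\to\infty$. If $n-p=k$ is fixed, the plug-in estimator has relative efficiency $k/(k+2)$. Equivalence for $n-p\to\infty$ also holds for $t$-estimators with jointly estimated location. Existence and consistency are proved rather than assumed.

## 1. Previous results

Vogel and Fried [1] derived the asymptotic distribution of plug-in estimators for decomposable graphs. Vogel and Tyler [2] treated all graphs, introduced graphical M-estimators, and proved that the two estimators differ by $o_P(n^{-1/2})$. Their theorem fixes the dimension, graph and distribution, and it assumes consistency and a linear expansion. They also report that the graphical estimator can be substantially more efficient in small samples; see also [3]. Lopuhaä [4] gives fixed-dimensional asymptotics for linearly structured covariance matrices.

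In growing dimension, the known results concern the *unrestricted* estimator. Its weights are understood when $p/n\to c\in(0,1)$ [5, 6, 7]. For Tyler's estimator, Lau and Ramachandran [9], improving on Franks and Moitra [8], proved the optimal operator-norm error $O(\sqrt{p/n})$ for $n\ge Cp$. These results cover neither the graph-constrained problem, which in general is not geodesically convex, nor the range $p/n\to1$. To my knowledge, [2] has remained the best equivalence theorem.

## 2. Results

Write $\operatorname{ave}$ for the average over $i\le n$, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. We observe
$$X_i=\mu_0+r_i\Sigma^{1/2}\theta_i,\qquad i=1,\dots,n.$$
The $\theta_i$ are independent and uniform on the sphere of radius $\sqrt p$. The radii $r_i>0$ are i.i.d. and independent of the $\theta_i$.

Let $G$ be a graph on $p$ vertices with maximum degree $\Delta$. Let $\mathcal L_G$ be the space of symmetric matrices with zeros at the non-edges, and put $d=\dim\mathcal L_G$. We assume $\Sigma^{-1}\in\mathcal L_G$ and write $\kappa$ for the condition number of $\Sigma$. All these objects, and the loss $\rho$ below, may depend on $n$.

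Put
$$F(\mu,K)=\operatorname{ave}\rho\big((X_i-\mu)^TK(X_i-\mu)\big)-\log\det K .$$
We consider three estimators, all positive definite.

* The *unrestricted* estimator $\hat K_U$ minimises $F$.
* The *graphical* estimator $\hat K_M$ is any minimiser of $F$ subject to $K\in\mathcal L_G$.
* The *plug-in* estimator $\hat K_P$ minimises $\operatorname{tr}(K\hat K_U^{-1})-\log\det K$ over $\mathcal L_G$.

Let $u=\rho'$ and $\phi(s)=su(s)$. We treat two settings.

**(A) General loss, known centre.** Here $\mu=\mu_0$ is fixed and $\rho$ is $C^1$. As in [2], $u$ is non-increasing and $\phi$ is non-decreasing. We assume $u>0$ and write $\sup\phi=p+\nu$. Either $\phi\equiv p$ (Tyler's estimator, $\nu=0$), or $\phi(0+)<p<p+\nu$. The radii are arbitrary.

**(B) $t$-loss, unknown centre.** Here $\rho(s)=(p+\nu)\log(\nu+s)$ with $\nu\ge1$, and $F$ is also minimised over $\mu$. We assume $\sup_nE(r_1^{-4}+\log_+r_1)<\infty$, which allows Gaussian and Cauchy data.

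Throughout, $k=n-p$, and we assume
$$p\to\infty,\qquad \nu=O(p),\qquad \nu<k,\qquad \min\{p,\ \kappa^2(\Delta+1)\log^3n\}=o(n).\tag{1}$$

The error in shape is the scale-free matrix
$$\mathcal E(K)=\frac{p\,\Sigma^{1/2}K\Sigma^{1/2}}{\operatorname{tr}(\Sigma K)}-I .$$
Write $\mathcal E_M,\mathcal E_P,\mathcal E_U$ for its values at the three estimators. We measure it by a Huberised squared Frobenius norm. Let $h(x)=x^2$ for $|x|\le1$ and $h(x)=2|x|-1$ otherwise, and put $h(B)=\sum_jh(\lambda_j(B))$. Then $h(B)\le\|B\|_F^2$, with equality if $\|B\|\le1$.

Choose $c_*>0$ with $\operatorname{ave}\phi(c_*pr_i^2)=p$. Let $\Pi$ be the orthogonal projection onto the traceless matrices in $\mathcal L=\Sigma^{1/2}\mathcal L_G\Sigma^{1/2}$. Define
$$w_i=\phi(c_*pr_i^2)/p,\qquad V=\operatorname{ave}w_i^2\in[1,1+\nu/p],\qquad Z=\Pi\big(\operatorname{ave}w_i\theta_i\theta_i^T\big).$$

**Theorem 1.** Assume (1) and either (A) or (B).

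(a) The three estimators exist almost surely. Every choice of $\hat K_M$ satisfies
$$h(\mathcal E_M+Z)=o_P(d/n),\qquad \frac n{2d}\,h(\mathcal E_M)=V+o_P(1).$$

(b) If moreover $\nu=o(k)$, then
$$\frac n{2d}\,h(\mathcal E_P)=V+\frac2k+o_P(1),\qquad \frac n{2d}\,h(\mathcal E_P-\mathcal E_M)=\frac2k+o_P(1).$$

If $d=O(n)$, then $h$ may be replaced by $\|\cdot\|_F^2$ throughout.

Call the estimators *equivalent* if $h(\mathcal E_P-\mathcal E_M)/h(\mathcal E_M)\to0$ in probability. Theorem 1 has the following consequences.

* If $p=o(n)$, equivalence holds for **every** graph and **every** $\Sigma$ in the model.
* For $t$-estimators with fixed $\nu$, it holds under (1) as soon as $n-p\to\infty$, however slowly.
* For Tyler's estimator, it holds under (1) **if and only if** $n-p\to\infty$. For fixed $k$, we have $h(\mathcal E_M)/h(\mathcal E_P)\to k/(k+2)$ in probability.

The condition $\nu=o(k)$ is also sharp.

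**Theorem 2.** Assume (1) and (A), with the $t$-loss and radii uniform on $\{1,2\}$. Suppose $k\to\infty$, $k=o(n)$ and $\nu/k\to\lambda\in(0,1)$. Then there is $c>0$ such that $h(\mathcal E_P-\mathcal E_M)\ge c\,d/n$ with probability tending to one.

The range $n<p$ is excluded for good reason, even for the graphical estimator. Take Tyler's loss, $\mu_0=0$, and a connected graph with Laplacian $\Lambda$. Put $K_\varepsilon=D\Lambda D+\varepsilon I$ with $D=\operatorname{diag}(X_1)^{-1}$. The kernel of $D\Lambda D$ is spanned by $X_1$, so for $n<p$ we get $F(0,K_\varepsilon)\le(p/n-1)\log\varepsilon+O(1)\to-\infty$.

The theorems concern shape, which determines all partial correlations. They make no claim about location or overall scale, or about dense graphs when $p\asymp n$. Fixed $p$ is the case treated in [2].

## 3. Preliminaries

"Whp" means with probability tending to one. Constants $c,C$ do not depend on $n$. An array $t_i$ tends to $t$ *in measure* if $\operatorname{ave}\min(1,|t_i-t|)=o_P(1)$.

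The matrix function $h$ is convex, and $h(sB)\le s^2h(B)$ for $s\ge1$. Hence $h(B+B')\le h(B)/t+h(B')/(1-t)$ for $0<t<1$. Optimising over $t$ shows that $\sqrt h$ is subadditive.

### Reductions

After an affine change of variables, $\mu_0=0$, $\Sigma=I$, and the model is $\mathcal L\ni I$. We condition on the radii. By Markov's inequality it suffices to treat deterministic radii which, in (B), satisfy
$$\operatorname{ave}(r_i^{-4}+\log_+r_i)\le C.\tag{2}$$

We next multiply the data by $\sqrt{c_*}$, so that $c_*=1$. This does not change the shape estimates. It also preserves (2). Indeed, in (B) we have $\phi=p+\nu-\nu u$, so $\operatorname{ave}u(c_*pr_i^2)=1$. This gives $c_*\le(1+\nu/p)\operatorname{ave}r_i^{-2}\le C$. If a fraction $1-\delta$ of the $r_i^2$ are at most $M$, it also gives $c_*M\ge1-\delta(1+\nu/p)$, so $c_*\ge c$.

Write $x_i=r_i\theta_i$ and $u_i=u(|x_i|^2)$. Then $w_i=u_ir_i^2\le C$ and $\operatorname{ave}w_i=1$. In (B), also $\operatorname{ave}u_i=1$.

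Passing to subsequences, we may assume one of two regimes.

* **Regime I:** $p/n\to0$.
* **Regime II:** $p/n$ has a limit in $(0,1]$, and $\kappa^2(\Delta+1)\log^3n=o(n)$.

In both, $p\le d=o(np)$.

### Standard tools

Put $S_b=\operatorname{ave}b_i\theta_i\theta_i^T$, and let $B^\circ$ denote the traceless part of $B$. We use symmetrisation, contraction, and the following standard facts [12, 13, 14].

**(T1)** A centred 1-Lipschitz function of $\theta_1$ is $C$-subgaussian. A centred 1-Lipschitz function of a Haar element of $SO(p)$ is $C/\sqrt p$-subgaussian.

**(T2)** If the subgaussian increments of a centred process are dominated by those of a Gaussian process, its expected supremum is at most $C$ times the Gaussian one (Talagrand).

**(T3)** For traceless symmetric $B$, $E(\theta_1^TB\theta_1)^2\le2\|B\|_F^2$ and $E(\theta_1^TB\theta_1)^4\le C\|B\|_F^4$.

**(T4)** For bounded deterministic $b_i$, $E\|S_b^\circ\|\le C\sqrt{p/n}$.

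**(T5)** With probability at least $1-Ce^{-ct^2}$, all unit vectors $y\in\mathbb R^j$ satisfy
$$\sqrt p-C\sqrt j-t\le\Big|\sum_{i\le j}y_i\theta_i\Big|\le C(\sqrt p+\sqrt j)+t.$$
In particular, $\|\operatorname{ave}\theta_i\theta_i^T\|\le C$ whp.

**(T6)** A centred symmetric Gaussian $p\times p$ matrix satisfies $(E\|\Gamma\|)^2\le2\|E\Gamma^2\|\log(2p)$.

### Projections of invariant matrices

Let $\Gamma$ be a standard Gaussian element of the range of $\Pi$, and put $\omega=E\|\Gamma\|$.

**Lemma 3.** We have $\omega\le C\sqrt p$, and in Regime II, $\omega\log n=o(\sqrt p)$. Let $R$ be a random symmetric matrix whose law is invariant under orthogonal conjugation. Conditionally on its spectrum,
$$E\|\Pi R\|\le\frac{C\omega\|R\|}{\sqrt p},\qquad E\|\Pi R\|_F^2=\frac{(d-1)\|R^\circ\|_F^2}{p(p+1)/2-1},\qquad \operatorname{Var}\|\Pi R\|_F\le\frac{C\|R\|^2}p .$$

*Proof.* The matrix $\Gamma$ is a conditional expectation of a standard Gaussian symmetric matrix, so $\omega\le C\sqrt p$.

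In this paragraph $\Sigma$ is the original shape matrix. Write $a\simeq b$ if $a=b$ or $ab$ is an edge. Let $v$ be a unit vector, and let $B=\Sigma^{1/2}B'\Sigma^{1/2}\in\mathcal L$ have $\|B\|_F\le1$. Then $\|B'\|_F\le1/\lambda_{\min}(\Sigma)$, so
$$(v^TBe_j)^2\le\lambda_{\min}(\Sigma)^{-2}\sum_{a\simeq b}(\Sigma^{1/2}v)_a^2(\Sigma^{1/2})_{bj}^2 .$$
The right side therefore bounds $E(v^T\Gamma e_j)^2$. Summing over $j$ gives $\|E\Gamma^2\|\le\kappa^2(\Delta+1)$, and (T6) gives the claim for Regime II.

Now replace $R$ by $ORO^T$, with $O$ Haar on $SO(p)$. The map $O\mapsto ORO^T$ is $2\|R\|$-Lipschitz, so (T1) gives the variance bound. Applying (T1) and (T2) to $B\mapsto\langle ORO^T,B\rangle$ on $\{\pm\Pi(vv^T):|v|=1\}$ gives the first bound. The identity follows from Schur's lemma, since the traceless symmetric matrices form an irreducible representation. ∎

Put $\xi_i=\Pi(\theta_i\theta_i^T)$. By Lemma 3 and (T4), for bounded deterministic $b_i$,
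$$E\|\operatorname{ave}b_i\xi_i\|\le C\omega/\sqrt n\to0.\tag{3}$$
The variables $(\theta_i^T\theta_j)^2-p$, for $i<j$, are centred and uncorrelated, with variance at most $2p^2$. Expanding the square therefore gives $\|S_w-I\|_F^2=(V+o_P(1))p^2/n$. Lemma 3, (T4) and (3) now yield
$$\|Z\|=o_P(1),\qquad \|Z\|_F^2=(2V+o_P(1))\,d/n.\tag{4}$$

**Lemma 4.** Uniformly over symmetric $B$, $\operatorname{ave}\langle\xi_i,B\rangle^2\le o_P(p)\|B\|_F^2$. In Regime II, uniformly over $b\in\mathbb R^n$,
$$\|S_b^\circ\|_F^2=(1+o_P(1))\frac{p^2}n\operatorname{ave}b_i^2 .$$

*Proof.* Let $M$ be the Gram matrix of the $\xi_i$ with its diagonal removed. Expand $E\operatorname{tr}M^4$ and use (T3). A term with four distinct indices equals $\operatorname{tr}(\operatorname{Cov}(\xi_1)^4)\le16d$. There are at most $2n^3$ other non-zero terms, each at most $E\langle\xi_1,\xi_2\rangle^4\le Cd^2$. Since $d\le p^2$, we get $\|M\|=o_P(np)$. This holds for every graph.

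By (T1) and (T3), $\max_i\|\xi_i\|_F^2=O_P(d+p\log n)=o_P(np)$. This proves the first claim. For the complete graph the Gram matrix is $(p^2-p)I+M$, which proves the second. ∎

## 4. A two-sided bound on the objective

We bound $F$ below by a weighted Tyler objective and above by a weighted Gaussian objective. The lower bound removes the scale parameter exactly.

In (A), put $N=p$, $\tilde x_i=x_i$, $A(0,K)=K$ and $\psi=\phi/p$. In (B), use the augmentation of Kent and Tyler [10]: put $N=p+1$, $\tilde x_i=(x_i,1)$, and
$$A(\mu,K)=\begin{pmatrix}K&-K\mu\\-\mu^TK&1+\mu^TK\mu\end{pmatrix},\qquad \psi(y)=\frac{(p+\nu)\,y}{N(\nu-1+y)} .$$
In both settings $\det A(\mu,K)=\det K$, the function $\psi$ is non-decreasing, $\psi(y)/y$ is non-increasing, and $N\psi\le p+\nu<n$. Define
$$z_i=\sqrt N\,\tilde x_i/|\tilde x_i|,\qquad a_i=\psi(|\tilde x_i|^2),\qquad q_i=q_i(A)=z_i^TAz_i/N .$$
Then $a_i\le C$ and $\operatorname{ave}a_i=1$.

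Put $m=0$ in (A) and $m=\operatorname{ave}u_ix_i$ in (B). Then
$$\operatorname{ave}a_iz_iz_i^T=S_w\ \text{ in (A)},\qquad \operatorname{ave}a_iz_iz_i^T=\begin{pmatrix}S_w&m\\m^T&1\end{pmatrix}\ \text{ in (B)}.\tag{5}$$
This matrix has expectation $I$. In (B), $E|m|^2=(p/n)\operatorname{ave}u_iw_i\le Cp/n$, and $|m|^2\le\|S_w\|\le C$ whp.

Let
$$T(A)=N\operatorname{ave}a_i\log q_i(A)-\log\det A,$$
which is invariant under scaling of $A$. The loss $\rho$ is convex as a function of $\log(\tilde x_i^TA\tilde x_i)$, with derivative $N\psi$, and it is concave in its own argument. The two tangent inequalities give
$$F(\mu,K)-F(0,I)\ge T(A(\mu,K)),\tag{6}$$
$$F(m,K)-F(0,I)\le\langle K-I,S_w\rangle-m^TKm-\log\det K.\tag{7}$$

**Existence.** Almost surely any $N$ of the $z_i$ are linearly independent. Let $A\succ0$ have trace $N$ and eigenvalues $\lambda_1\le\dots\le\lambda_N$. By the Courant–Fischer theorem, the $j$th smallest $q_i$ is at least $c'\lambda_{\min(j,N)}$. Hence
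$$T(A)\ge\Big(1-\frac{p+\nu}n\Big)\sum_j\log_+(1/\lambda_j)-C',$$
where $c',C'$ depend only on the data. By (6), $A(\mu,K)$ has bounded condition number on every sublevel set of $F$.

It remains to control the scale. In (B) it is fixed by $(A^{-1})_{NN}=1$. In (A), $F$ is either scale invariant or coercive in the scale, because $\phi(0+)<p<\phi(\infty)$. So $\hat K_M$ and $\hat K_U$ exist. The objective defining $\hat K_P$ is strictly convex and coercive, so $\hat K_P$ exists too.

**The unrestricted estimator.** Let $\hat A=A(\hat\mu_U,\hat K_U)$. The first-order conditions give
$$\hat A^{-1}=\operatorname{ave}\hat u_i\tilde x_i\tilde x_i^T,\qquad \hat u_i=N\psi(\hat y_i)/\hat y_i,\qquad \hat y_i=\tilde x_i^T\hat A\tilde x_i.\tag{8}$$
In (B), the corner entry $\operatorname{ave}\hat u_i=1$ follows from the scale equation and $\phi=p+\nu-\nu u$.

The solution is unique up to scale, by the usual geodesic convexity argument [11]. Equation (8) describes the critical points of $N\operatorname{ave}\Psi(\log\tilde x_i^TA\tilde x_i)-\log\det A$, where $\Psi'(t)=\psi(e^t)$. For non-scalar symmetric $D$, this function is strictly convex along $A^{1/2}e^{tD}A^{1/2}$, because $n>N$ vectors in general position cannot all be eigenvectors of $D$. Consequently
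$$\hat S=p\,\hat K_U^{-1}/\operatorname{tr}\hat K_U^{-1}$$
is orthogonally equivariant, and Lemma 3 applies to $\hat S-I$ and $\hat S-S_w$.

## 5. The graphical estimator

Let $\mathcal D$ be the set of positive definite $N\times N$ matrices of trace $N$ whose upper-left $p\times p$ block lies in $\mathcal L$.

**Lemma 5.**

(i) For a fixed Lipschitz function $\Phi$ and bounded deterministic $b_i$,
$$\sup_{A\in\mathcal D}\big|\operatorname{ave}b_i\{\Phi(q_i)-E\Phi(q_i)\}\big|=o_P(1).$$

(ii) As $t\downarrow0$, $\operatorname{ave}P(q_i(A)\le t)\to0$, uniformly in large $n$ and $A\in\mathcal D$.

(iii) For each $\varepsilon>0$ there is $\eta>0$ such that, whp, every $A\in\mathcal D$ with $h(A-I)\le\eta p$ satisfies
$$N\operatorname{ave}h(q_i-1)\le\varepsilon\,h(A-I).$$

(iv) For each $\varepsilon>0$ there is $\delta>0$ such that, whp, the following holds for all index sets $J$ with $|J|\le\delta n$. In Regime I, $\|n^{-1}\sum_Jz_iz_i^T\|\le\varepsilon$. In Regime II, the Gram matrix of $(z_i)_{i\in J}$ is at least $(N/2)I$.

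*Proof.* We give the proof in (B). For (A), set $\alpha_i=1$ and delete the last coordinate.

Write $z_i=(\alpha_i\theta_i,\beta_i)$, where $\beta_i^2=N/(1+pr_i^2)$ and $\alpha_i=r_i\beta_i$. Then
$$\alpha_i^2-1=(1-\beta_i^2)/p,\qquad \operatorname{ave}\beta_i^4\le C,\qquad \min(\alpha_i,\beta_i)\ge\min(r_i,1/r_i).$$
For $A\in\mathcal D$ we have $N(q_i-1)=\langle\zeta_i,A\rangle=\langle\zeta_i,A-I\rangle$, where
$$\zeta_i=(\alpha_i^2\xi_i\oplus0)+\zeta_i',\qquad \zeta_i'=\begin{pmatrix}(\alpha_i^2-1)I&\alpha_i\beta_i\theta_i\\\alpha_i\beta_i\theta_i^T&\beta_i^2-1\end{pmatrix}.$$
For every symmetric $B$ there is a unit vector $e$, depending only on $B$, such that
$$|\langle\zeta_i',B\rangle|\le C\|B\|\,U_i(e),\qquad U_i(e)=1+\beta_i^2+\beta_i|\theta_i^Te|.\tag{9}$$
Hölder's inequality, (T5) and $|\theta_i^Te|\le\sqrt p$ give, whp,
$$\sup_e\operatorname{ave}U_i(e)^{4/3}\le C,\qquad \sup_e\operatorname{ave}U_i(e)^2\le C\sqrt p.\tag{10}$$

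(i) By symmetrisation and contraction, it suffices to show that $E\sup_{\mathcal D}|\langle\operatorname{ave}\epsilon_i\zeta_i,A\rangle|/N\to0$, where the $\epsilon_i$ are independent random signs. The two diagonal blocks of $\operatorname{ave}\epsilon_i\zeta_i$ have expected operator norm $o(1)$, by (3) and $\operatorname{ave}\beta_i^4\le C$.

The off-diagonal block $\bar m$ is spherically distributed, with $E|\bar m|^2\le C$. Write
$$A=\begin{pmatrix}K&g\\g^T&\gamma\end{pmatrix}.\tag{11}$$
Since $A\succ0$ and $K\in\mathcal L$,
$$(g^T\bar m)^2\le\gamma\,\bar m^TK\bar m\le N^2\big(\|\Pi(\bar m\bar m^T)\|+|\bar m|^2/p\big).$$
The last bracket has expectation $o(1)$, by Lemma 3 and the sharper bound $E|\bar m|^2\le Cp/n$.

(ii) A coordinate of $\theta_i$ has density at most $C/(1+|x|)$. Hence $P(|v^Tz_i|\le s)\le Cs/\min(\alpha_i,\beta_i)$ for every unit vector $v$. In the eigenbasis of $A$, $q_i=\sum_j(\lambda_j/N)(v_j^Tz_i)^2$. If $q_i\le t$, the indices $j$ with $(v_j^Tz_i)^2\le2t$ carry at least half of the weights $\lambda_j/N$. By Markov's inequality,
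$$P(q_i\le t)\le C\sqrt t\,\max(r_i,1/r_i).$$
By (2), the empirical laws of $\log r_i$ are tight, and (ii) follows.

(iii) For $b\in[-1,1]^n$ put $Y=\operatorname{ave}b_i\zeta_i$. Lemma 4, (9) and (10) give, uniformly in $b$,
$$\|Y\|_F^2\le o_P(p)\operatorname{ave}b_i^2 .$$
For fixed $L$, symmetrisation, contraction, (3) and (T3) give
$$\sup_{|v|\le1}\operatorname{ave}(|v^T\xi_iv|-L)_+\le2/L+o_P(1).$$
By (9) and (10), the same supremum for $\zeta_i'$ is at most $CL^{-1/3}$ whp. So for each $\varepsilon'>0$ there is $L$ such that, whp and for all $b$,
$$\|Y\|\le\varepsilon'+L\operatorname{ave}|b_i|.$$

Now let $b_i$ be $q_i-1$ clipped to $[-1,1]$. Put $H=h(A-I)$ and $D=N\operatorname{ave}b_i(q_i-1)=\langle Y,A-I\rangle$. Then $\operatorname{ave}b_i^2\le D/N$. Splitting the eigenvalues of $A-I$ at modulus 1 gives
$$D\le\sqrt H\,\|Y\|_F+H\|Y\|\le\sqrt{HD}\,\big(o_P(1)+L\sqrt\eta\big)+\varepsilon'H .$$
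Thus $D\le\{(o_P(1)+L\sqrt\eta)^2+2\varepsilon'\}H$. Since $N\operatorname{ave}h(q_i-1)\le2D$, it suffices to take first $\varepsilon'$ and then $\eta$ small.

(iv) Use (T5) with $t$ a small multiple of $\sqrt n$, and a union bound over the at most $(e/\delta)^{\delta n}$ sets $J$. In Regime I, the last coordinate contributes $n^{-1}\sum_J\beta_i^2\le C\sqrt\delta$. In Regime II, it only increases the Gram matrix, and $\min_i\alpha_i\to1$ because $\max_i\beta_i^2\le C\sqrt n$. ∎

For $0<s\le1/2$, let $\ell_s$ equal $\log$ on $[s,\infty)$ and its tangent at $s$ on $[0,s]$. Put $f_s(x)=x-1-\ell_s(x)$. Then $\ell_s$ is concave and Lipschitz, and
$$\log_+\frac s{ex}\le\ell_s(x)-\log x\le\log_+\frac sx,\qquad c\,h(x-1)\le f_s(x)\le C_s\,h(x-1).\tag{12}$$

The next proposition deals with the non-convexity of $F$.

**Proposition 6.** Fix a sufficiently small $\sigma>0$. For every $\varepsilon>0$, whp, all $A\in\mathcal D$ with $T(A)\le0$ satisfy $\operatorname{ave}h(q_i-1)\le\varepsilon$ and
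$$T(A)\ge N\operatorname{ave}a_i(q_i-1)+(1-\varepsilon)\operatorname{tr}f_\sigma(A).\tag{13}$$

*Proof.* **Step 1: small values of $q_i$.** Put $\tau=\sigma/(2e)$ and $J=\{i:q_i<\tau\}$. By Lemma 5(i) and (ii), if $\sigma$ is small then whp $J$ is small enough for Lemma 5(iv), simultaneously for all $A\in\mathcal D$. We claim that
$$\frac Nn\sum_{i\in J}a_i\log\frac\tau{q_i}\le\operatorname{tr}\log_+(2\tau A^{-1}).\tag{14}$$
In Regime I, Jensen's inequality gives $N\log_+(\tau/q_i)\le z_i^T\log_+(\tau A^{-1})z_i$. Now use Lemma 5(iv) and $a_i\le C$.

In Regime II, Hadamard's inequality, interlacing and Lemma 5(iv) give $\prod_Jq_i\ge\prod_{j\le|J|}(\lambda_j/2)$, where the eigenvalues of $A$ are in increasing order. Since $Na_i/n\le1$, (14) follows.

By (12) and (14),
$$T(A)\ge\tilde T(A):=N\operatorname{ave}a_i\ell_\tau(q_i)-\operatorname{tr}\ell_\sigma(A).$$

**Step 2: matrices far from $I$.** We show that for every $\eta>0$, whp, $\tilde T>0$ on $\{A\in\mathcal D:h(A-I)\ge\eta p\}$. By Lemma 5(i), it suffices to prove $\liminf E\tilde T(A)/N>0$ for every deterministic sequence in this set.

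Let $Q=q_\iota(A)$, where the independent random index $\iota$ equals $i$ with probability $a_i/n$. Then $EQ=1$ by (5). By Jensen's inequality, $EQ^2\le C\sup_{|v|=1}\operatorname{ave}E(v^Tz_i)^4\le C$.

Let $A'$ be the spectral part of $A$ with eigenvalues at most $\sqrt p$. Along a subsequence, $\operatorname{tr}A'/N\to\pi\in[0,1]$ and $Q$ converges in law to some $Q_\infty$. Uniform integrability gives $EQ_\infty=1$ and $E\ell_\tau(Q)\to E\ell_\tau(Q_\infty)$. By (T3) and (9),
$$E\big(q_\iota(A')-\operatorname{tr}A'/N\big)^2\le C\|A'\|_F^2/N^2\le C/\sqrt p .$$
Hence $Q_\infty\ge\pi$. At most $N/\sqrt p$ eigenvalues exceed $\sqrt p$, and each is at most $N$. Concavity therefore gives $\limsup N^{-1}\operatorname{tr}\ell_\sigma(A)\le\ell_\sigma(\pi)$. There are three cases.

* If $\pi=1$, then $Q_\infty=1$, while $-\operatorname{tr}\ell_\sigma(A)=\operatorname{tr}f_\sigma(A)\ge c\eta p$.
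* If $\sigma\le\pi<1$, then $E\ell_\tau(Q_\infty)>\log\pi=\ell_\sigma(\pi)$, because $Q_\infty\ge\pi$ has mean 1.
* Suppose $\pi<\sigma$. Lemma 5(ii) gives $t_0>0$, independent of $\sigma$, with $P(Q\le t_0)\le1/2$. If $\tau<t_0/(4e^3)$, then
$$E\ell_\tau(Q)\ge\tfrac12\log t_0+\tfrac12(\log\tau-1)>\log\sigma\ge\ell_\sigma(\pi).$$

In each case the lower limit is positive.

**Step 3: matrices near $I$.** We have
$$\tilde T(A)=N\operatorname{ave}a_i(q_i-1)+\operatorname{tr}f_\sigma(A)-N\operatorname{ave}a_if_\tau(q_i).$$
By Step 2 we may assume $h(A-I)\le\eta p$, with $\eta$ as small as we wish. Lemma 5(iii) and (12) then give both assertions. ∎

**Lemma 7.** Let $Y_0$ and $Y$ be symmetric with operator norms $o_P(1)$. Suppose that $\operatorname{tr}Y_0=0$, $\|Y_0\|_F^2=O_P(d/n)$ and $\|Y-Y_0\|_F^2=o_P(d/n)$. If $K\succ0$ satisfies
$$\langle K-I,Y\rangle+(1-o(1))\operatorname{tr}f_{1/2}(K)\le-\tfrac12\|Y_0\|_F^2+o_P(d/n),\tag{15}$$
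then $h(\mathcal E(K)+Y_0)=o_P(d/n)$.

*Proof.* Choose $t\to0$ with $\|Y\|=o_P(t)$. Write $K-I=H_1+H_2$, where $H_1$ contains the eigenvalues of modulus at most $t$. By Taylor's formula and (12), the second term in (15) is at least $\frac{1-\delta}2\|H_1\|_F^2+c\,h(H_2)$, for some $\delta\to0$. Since $\|H_2\|_*\le h(H_2)/t$, we have $|\langle H_2,Y\rangle|\le o_P(1)h(H_2)$. Completing the square gives
$$\frac{1-\delta}2\Big\|H_1+\frac Y{1-\delta}\Big\|_F^2+\frac c2h(H_2)\le o_P(d/n).$$
Thus $B=K-I+Y_0$ satisfies $h(B)=o_P(d/n)$.

Put $s=\operatorname{tr}B/p$. Jensen's inequality gives $h(sI)\le h(B)=o_P(p)$, so $s=o_P(1)$. Finally, $\mathcal E(K)+Y_0=(B-sI+sY_0)/(1+s)$, and $\sqrt h$ is subadditive. ∎

**Proof of Theorem 1(a).** Let $A\in\mathcal D$ be proportional to $A(\hat\mu_M,\hat K_M)$. Compare the minimiser with $(0,I)$ and with $(m,I-Z)$. By (4), (6) and (7), $T(A)\le0$ and
$$T(A)\le-\tfrac12\|Z\|_F^2-|m|^2+o_P(d/n).\tag{16}$$
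Apply Proposition 6 with $\varepsilon\to0$ sufficiently slowly.

In (A), the linear term in (13) is $\langle A-I,Z\rangle$. Since $f_\sigma\ge f_{1/2}$, we obtain (15) with $K=A$ and $Y=Y_0=Z$.

In (B), write $A$ as in (11). By (5), the linear term is $\langle K-I,Z\rangle+2g^Tm$. We eliminate $g$ using
$$\operatorname{tr}f_s(A)=\max_{0\prec B\preceq I/s}\{\langle I-B,A\rangle+\log\det B\}.$$
This follows from the scalar case and Hadamard's inequality in the eigenbasis of $A$.

Let $B_1\preceq2I$ attain the maximum for $\operatorname{tr}f_{1/2}(K)$. Put $m'=m/(1-\varepsilon)$ and $B=(B_1\oplus0)+(m',1)(m',1)^T$. Then $\det B=\det B_1$. If $\sigma$ was chosen small enough, $B\preceq I/\sigma$ whp. Using this $B$ gives
$$(1-\varepsilon)\operatorname{tr}f_\sigma(A)+2g^Tm\ge(1-\varepsilon)\operatorname{tr}f_{1/2}(K)-\frac{m^TKm}{1-\varepsilon}.\tag{17}$$
Now $m^TKm=|m|^2+\langle K-I,W\rangle$, where $W=\Pi(mm^T)+|m|^2I/p$. Lemma 3 gives $\|W\|_F^2=O_P(d/n^2)$, which is both $o_P(1)$ and $o_P(d/n)$. Also $\varepsilon|m|^2=o_P(d/n)$. So (13), (16) and (17) give (15) with $Y_0=Z$ and $Y=Z-W/(1-\varepsilon)$.

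In both settings, Lemma 7 gives $h(\mathcal E_M+Z)=o_P(d/n)$. The formula for $h(\mathcal E_M)$ follows from (4). ∎

## 6. The plug-in estimator

Put $Z_P=\Pi\hat S$. We shall prove
$$\|Z_P\|=o_P(1),\qquad \frac n{2d}\|Z_P\|_F^2=V+\frac2k+o_P(1),\qquad \frac n{2d}\|Z_P-Z\|_F^2=\frac2k+o_P(1).\tag{18}$$

This implies Theorem 1(b). Indeed, a multiple of $\hat K_P$ minimises
$$\langle K-I,Z_P\rangle+\operatorname{tr}(K-I-\log K)$$
over $\mathcal L$. Comparison with $I-Z_P$ and Lemma 7 give $h(\mathcal E_P+Z_P)=o_P(d/n)$. Combine this with part (a), (18) and the subadditivity of $\sqrt h$.

If $d=O(n)$, the two expansions show that $\|\mathcal E_M\|$ and $\|\mathcal E_P\|$ are $o_P(1)$. This gives the last sentence of Theorem 1.

### Regime I

Here Section 5 applies to the complete graph. Write $\hat A=sA$ with $\operatorname{tr}A=N$. Proposition 6 shows that $q_i\to1$ in measure. Equation (8) becomes
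$$A^{-1}=\operatorname{ave}\frac{\hat a_i}{q_i}z_iz_i^T,\qquad \hat a_i=\psi(s|\tilde x_i|^2q_i).$$
Taking the inner product with $A$ gives $\operatorname{ave}\hat a_i=1$.

The monotonicity properties of $\psi$ give $|\hat a_i-\psi(s|\tilde x_i|^2)|\le C\min(1,|q_i-1|)$. So the numbers $\psi(s|\tilde x_i|^2)-a_i$ have average $o_P(1)$. They all have the same sign, and hence $\operatorname{ave}|\hat a_i-a_i|=o_P(1)$.

The coefficients $\hat a_i/q_i-a_i$ thus tend to zero in measure, and they are bounded by $C\|A^{-1}\|$. By Lemma 5(iv) and $\|\operatorname{ave}z_iz_i^T\|=O_P(1)$,
$$\|A^{-1}-\operatorname{ave}a_iz_iz_i^T\|\le o_P(1)\|A^{-1}\|.$$
By (5) and (T4), $\|A^{-1}-I\|=o_P(1)$, and so $\|\mathcal E_U\|=o_P(1)$.

Theorem 1(a) for the complete graph now reads $\|\mathcal E_U+S_w-I\|_F=o_P(p/\sqrt n)$. Inverting $I+\mathcal E_U$ and normalising the trace gives
$$\|\hat S-S_w\|_F=o_P(p/\sqrt n),\qquad \|\hat S-S_w\|=o_P(1).$$
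Since $k\to\infty$, Lemma 3 and (4) give (18).

### Regime II

For positive weights $b_i$, define the leverages $l_i=b_i\theta_i^T(nS_b)^{-1}\theta_i$. Take $b_i\propto\hat u_ir_i^2$ with $\operatorname{ave}b_i=1$. Deleting a column of a design matrix cannot increase leverages, so (8) gives
$$l_i\le\hat u_i\hat y_i/n\le(p+\nu)/n.\tag{19}$$
In (A) the first inequality is an equality.

The next lemma shows that (19) alone determines the weights asymptotically. Its second case uses Gale duality, also known as the Naimark complement. The link between Tyler's estimator and frames is taken from [8].

**Lemma 8.** Assume Regime II and $\nu=o(k)$. Any data-dependent positive weights with $\operatorname{ave}b_i=1$ and $\max_il_i\le(p+\nu)/n$ satisfy
$$\max_ib_i=O_P(\log n),\qquad \operatorname{ave}b_i^2=1+2/k+o_P(1).$$

*Proof.* Write $\theta_i=\sqrt p\,g_i/|g_i|$ with $g_i$ standard Gaussian. Replacing $\theta_i$ by $g_i$ changes the weights by factors that are uniformly $1+o_P(1)$. Leverages do not depend on the overall scale of the weights. It therefore suffices to prove the two conclusions, together with $\operatorname{ave}b_i=1+o_P(1)$, for Gaussian vectors and a convenient scaling.

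Let $\mathcal V\subset\mathbb R^n$ be the column space of the matrix with rows $g_i^T$. It is a uniformly distributed $p$-dimensional subspace. With $D=\operatorname{diag}(b)$, the $l_i$ are the diagonal entries of the orthogonal projection onto $D^{1/2}\mathcal V$.

**Case 1: $\lim p/n<1$.** Let $P$ be the projection onto $\mathcal V$. Its diagonal entries are beta variables, and $\max_i|P_{ii}-p/n|=o_P(1)$. Given $P_{ii}$, the rest of row $i$ is uniform on a sphere of radius $\sqrt{P_{ii}(1-P_{ii})}$. Represent it as a normalised Gaussian vector, and use Hoeffding's inequality and a union bound. For each $\varepsilon>0$ this gives $t>0$ such that, whp, every row has at most $\varepsilon n$ entries with $P_{ij}^2<t/n$.

Scale so that $\max_jb_j=b_i=1$. Write $P=UU^T$ with $U^TU=I$, and put $v=U^Te_i$. By Cauchy–Schwarz,
$$l_i=v^T(U^TDU)^{-1}v\ge\frac{P_{ii}^2}{\sum_jP_{ij}^2b_j}.$$
Since $\sum_jP_{ij}^2=P_{ii}$,
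$$\sum_jP_{ij}^2(1-b_j)\le P_{ii}-\frac{nP_{ii}^2}{p+\nu}=o_P(1).$$
Hence $\operatorname{ave}(1-b_j)\le\varepsilon+o_P(1)$ for every $\varepsilon$. As $0<b_j\le1$ and $k\to\infty$, the conclusions follow.

**Case 2: $k=o(n)$.** The space $\mathcal V^\perp$ is also uniform. We may therefore realise it as the column space of an $n\times k$ standard Gaussian matrix. Write its rows as $\sqrt{\chi_i}\,\vartheta_i^T$, where $k\chi_i$ is chi-squared with $k$ degrees of freedom and $\vartheta_i$ is uniform on the sphere of radius $\sqrt k$. Since $(D^{1/2}\mathcal V)^\perp=D^{-1/2}\mathcal V^\perp$,
$$1-l_i=\frac{\chi_i}{nb_i}\vartheta_i^TB\vartheta_i,\qquad B^{-1}=\operatorname{ave}\frac{\chi_i}{b_i}\vartheta_i\vartheta_i^T .$$
Scale the weights so that $\|B\|=1$. Put $t_i=\vartheta_i^TB\vartheta_i/k\in(0,1]$ and $s_i=n(1-l_i)/k$. Then
$$b_i=\chi_it_i/s_i,\qquad s_i\ge1-\nu/k,\qquad \operatorname{ave}s_i=1.\tag{20}$$
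For a unit vector $v$ with $Bv=v$,
$$1=v^TB^{-1}v=\operatorname{ave}\frac{s_i(v^T\vartheta_i)^2}{t_i}\ge\Big(1-\frac\nu k\Big)\operatorname{ave}\frac{(v^T\vartheta_i)^2}{t_i}.\tag{21}$$
By (T4) in dimension $k$, $\operatorname{ave}(v^T\vartheta_i)^2=1+o_P(1)$ uniformly in $v$. Therefore
$$\operatorname{ave}(v^T\vartheta_i)^2(1/t_i-1)=o_P(1).$$
Slabs in $\mathbb R^k$ have VC dimension $O(k)=o(n)$. The VC uniform law of large numbers gives, for fixed $\varepsilon\le1/2$,
$$\sup_{|v|=1}\operatorname{ave}\mathbf 1\{|v^T\vartheta_i|\le\varepsilon\}\le C\varepsilon+o_P(1).\tag{22}$$
It follows that $t_i\to1$ in measure.

By (20), $\operatorname{ave}|s_i-1|\le2\nu/k\to0$. Thus $t_i/s_i$ is bounded and tends to 1 in measure. Since $\operatorname{ave}\chi_i^4=O_P(1)$, we get $\operatorname{ave}(b_i-\chi_i)^2=o_P(1)$, and also $b_i\le C\chi_i$. The conclusions follow from $E\chi_i=1$, $E\chi_i^2=1+2/k$ and $\max_i\chi_i=O_P(\log n)$. ∎

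The rest of the argument uses only $\max b_i=O_P(\log n)$, $\operatorname{ave}b_i^2=O_P(1)$ and $\nu=o(p)$.

First, $\|S_b\|=O_P(\log n)$. In (A), $\hat S=S_b$. In (B), $\hat K_U^{-1}=\operatorname{ave}\hat u_ix_ix_i^T-\hat\mu_U\hat\mu_U^T$. So $\hat S$ is obtained from $S_b$ by subtracting a matrix of rank at most one lying between $0$ and $S_b$, and then normalising the trace. In both settings,
$$\|\hat S\|=O_P(\log n),\qquad \|\hat S-S_b\|_F=O_P(\log n)=o_P(p/\sqrt n).$$
Moreover, $\operatorname{ave}(w_i-1)^2=V-1\le\nu/p\to0$.

Apply Lemma 4 to $b$ and $b-w$, and then Lemma 3 to $\hat S-I$ and $\hat S-S_w$. The fluctuations in Lemma 3 are $O_P(\log n/\sqrt p)=o_P(\sqrt{d/n})$. We obtain $\|Z_P\|=O_P(\omega\log n/\sqrt p)=o_P(1)$ and
$$\frac n{2d}\|Z_P\|_F^2=\operatorname{ave}b_i^2+o_P(1),\qquad \frac n{2d}\|Z_P-Z\|_F^2=\operatorname{ave}(b_i-1)^2+o_P(1).\tag{23}$$
With Lemma 8 this gives (18), and Theorem 1 is proved. ∎

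## 7. Proof of Theorem 2

We are in Case 2 of Lemma 8. Relations (20)–(22) did not use $\nu=o(k)$. By (21), (22) and Cauchy–Schwarz, whp
$$\operatorname{ave}t_i\ge(1-\nu/k)\big(\operatorname{ave}|v^T\vartheta_i|\big)^2\ge c .$$
Put $\bar t=\operatorname{tr}B/k$. Lemma 4, applied to the complete graph in dimension $k$, gives
$$\operatorname{ave}(t_i-\bar t)^2\le o_P(k)\|B\|_F^2/k^2=o_P(1).$$
Also $\operatorname{ave}(\chi_i-1)^2=o_P(1)$, the numbers $1/s_i$ are bounded, and $\operatorname{ave}(1/s_i)\ge1$. Hence the weights in (20) have average bounded away from zero whp.

Return to the original weights, with $\operatorname{ave}b_i=1$. We have shown that $b_i\le C\chi_i$ whp, and that the products $b_is_i$ are close in measure to a common value. In particular, (23) and the argument following (18) apply, so
$$\frac n{2d}h(\mathcal E_P-\mathcal E_M)=\operatorname{ave}(b_i-1)^2+o_P(1).$$

For the $t$-loss, $nl_i=p+\nu-\nu\hat u_i$ and $\operatorname{ave}\hat u_i=1$. In terms of the original radii $r_i\in\{1,2\}$, we have $b_i=\gamma\hat u_ir_i^2$ with $\gamma\in[1/4,1]$. Consequently
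$$b_is_i=b_i\Big(1-\frac\nu k+\frac\nu k\cdot\frac{b_i}{\gamma r_i^2}\Big).$$

Suppose $\operatorname{ave}(b_i-1)^2\le\varepsilon^3$. Then all but $\varepsilon n$ of the weights are within $\varepsilon$ of 1. Outside an event of vanishing probability, we can choose two such indices, one with each radius, whose products $b_is_i$ differ by at most $\varepsilon$. The last display shows that these products differ by at least $3\lambda/4-C\varepsilon-o(1)$. For small fixed $\varepsilon$ this is a contradiction. Hence $\operatorname{ave}(b_i-1)^2>\varepsilon^3$ whp. ∎
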